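\documentclass[onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cM{{\cal M}}
\def\cJ{{\cal J}}
\def\cA{{\cal A}}
\def\cE{{\cal E}}

\begin{document}

\title{Collapsing rotating shells in Myers-Perry-AdS spacetimes:\\ Arbitrary angular momentum and a sharp nonlinear mass bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider rotating shells falling into equally spinning Myers-Perry black holes in every odd dimension $D=2N+3\geq5$, with negative or vanishing cosmological constant. The shells preserve the $U(N+1)$ symmetry, and both backreaction and gravitational radiation are included. We derive an exact formula for the mass of the spacetime in which the radiation enters only through nonnegative terms. It yields the sharp Penrose inequality with angular momentum in this symmetry class, with no maximal slicing assumption and with equality only for slices of Myers-Perry(-AdS). It follows that an absorbed shell obeying the dominant energy condition cannot overspin the black hole, however heavy it is. We also show that the linearized Einstein equations have a solution for a dust shell of any angular momentum, and that the charges of the spacetime change by those of the shell. This removes the corotation condition previously reported in five dimensions.
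\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most of what is known analytically about gravitational collapse rests on spherical symmetry. Rotation usually brings in a dependence on polar angles, but odd dimensions offer a way around this. When all the angular momenta are equal, the Myers-Perry (MP) black hole~\cite{MP} and its anti-de Sitter (AdS) extension~\cite{HHT,GLPP} are foliated by homogeneous squashed spheres~\cite{KLR}. Collapse that respects this symmetry is a problem in $1+1$ dimensions. It still involves gravitational waves, because the squashing is dynamical~\cite{BCS}.

Rocha, Santarelli and Delsate~\cite{RSD} used this setting to study a shell of null test particles falling into MP-AdS$_5$. They concluded that the linearized Einstein equations are consistent only if the dust corotates with the spacetime, i.e., if it carries no angular momentum. For that case they obtained the change in the charges from an asymptotic expansion. Exact shells were later built by joining two MP geometries~\cite{DRS,Rocha}. That construction excludes radiation, requires $Ma^2$ to agree on the two sides, and dictates the anisotropic stresses of the shell. A numerical scan of its parameters found no overspinning by matter obeying the weak energy condition~\cite{RS17}. Other versions of Wald's overspinning test~\cite{Wald} for these black holes use test particles~\cite{RS14} or second order perturbation theory~\cite{SW,ASZZ}.

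The nonlinear statement behind such tests is the Penrose inequality~\cite{Penrose} with angular momentum. Khuri and Kunduri~\cite{KK} proved that $SU(N+1)$-invariant initial data are at least as massive as the Schwarzschild(-AdS) black hole of equal horizon area. Their bound contains no angular momentum, so it says nothing about overspinning. Alaee and Kunduri~\cite{AK} stated the sharp rotating inequality in five dimensions as a conjecture. They proved a variant for maximal, asymptotically flat, biaxisymmetric data, which involves the area of a comparison black hole and an additional horizon integral. In four dimensions, recent preprints announce the Kerr and Kerr-Newman inequalities~\cite{Xu,OAI1} and the nonrotating AdS inequality~\cite{OAI2}. To our knowledge the sharp rotating inequality has not been established for $D\geq5$, with or without a cosmological constant, even for equal spins.

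In this paper we treat $U(N+1)$-invariant collapse in all odd dimensions $D=2N+3\geq5$, and obtain three results.
\begin{enumerate}
\item An exact mass formula, Eq.~\eqref{eq:mass}, gives the sharp inequality $\cM\geq\cM_{\rm MP}(\cA,\cJ)$ and its equality case. Here $\cM_{\rm MP}(\cA,\cJ)$ is the mass of the MP(-AdS) black hole with horizon area $\cA$ and angular momentum $\cJ$.
\item Matter that obeys the dominant energy condition and crosses the horizon cannot take the charges beyond extremality. No expansion in the mass of the shell is made.
\item The linearized equations can be solved for massive or massless dust of any angular momentum. The obstruction of Ref.~\cite{RSD} comes from assuming that the perturbation vanishes inside the shell.
\end{enumerate}
All three rest on one algebraic identity, Eq.~\eqref{eq:key}. The strategy of integrating a radial constraint outward is that of the Hawking mass arguments of Refs.~\cite{Hayward,DH,KK}. Completing a square with an auxiliary function of the fields is familiar from superpotential proofs of energy positivity~\cite{Boucher,Townsend}. What is new is an explicit function, Eq.~\eqref{eq:W}, that does this for a rotating black hole and for arbitrarily large squashing.

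Section~\ref{sec:BH} collects the properties of the black holes that we need. Section~\ref{sec:fields} presents the reduced field equations and the source. The first two results are derived in Sec.~\ref{sec:nonlinear} and the third in Sec.~\ref{sec:linear}. Section~\ref{sec:disc} discusses their scope. The longer computations are given in the appendixes. We set $G=c=1$.

\section{Equally spinning black holes in odd dimensions}
\label{sec:BH}

Let $n=2N+1$ and let $\omega_n$ be the area of the unit $S^n$. The metric of that sphere is $\widehat g+(d\psi+A)^2$, where $\widehat g$ is the Fubini-Study metric on $CP^N$ and $dA/2$ is its K\"ahler form. The black holes are~\cite{KLR}
\be
ds^2=-f^2dt^2+\frac{dr^2}{r^2\Gamma}+r^2\widehat g+h^2(d\psi+A-\Omega\,dt)^2 ,
\label{eq:MP}
\ee
with
\begin{gather}
\Gamma=\frac1{\ell^2}+\frac{1+s-\eta}{r^2},\qquad h^2=r^2(1+s),\qquad f^2=\frac{r^4\Gamma}{h^2},\qquad \Omega=\frac{2Ma}{r^{2N}h^2},\\
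s=\frac{2Ma^2}{r^{2N+2}},\qquad \eta=\frac{2M}{r^{2N}}\left(1-\frac{a^2}{\ell^2}\right).
\end{gather}
They solve $R_{\mu\nu}=-(n+1)\ell^{-2}g_{\mu\nu}$. The asymptotically flat case $1/\ell=0$ is allowed throughout. The mass and the angular momentum conjugate to $\psi$ are
\be
\cM_0=\frac{\omega_nM}{8\pi}\left(n+\frac{a^2}{\ell^2}\right),\qquad \cJ_0=\frac{\omega_n}{8\pi}(n+1)Ma .
\label{eq:charges}
\ee

It is convenient to trade $(M,a^2)$ for a root $r_+$ of $\Gamma$ and $s_+=s(r_+)$. Denoting by $\cA$ the area of the sphere $r=r_+$, we have
\be
2M=r_+^{2N}(1+s_+)\left(1+\frac{r_+^2}{\ell^2}\right),\quad
\cA=\omega_nr_+^n\sqrt{1+s_+},\quad
\left[\frac{16\pi\cJ_0}{(n+1)\cA}\right]^2=s_+\left(1+\frac{r_+^2}{\ell^2}\right).
\label{eq:param}
\ee
The function $r^{2N+4}\Gamma$ is strictly convex in $r^2$. Hence $r_+$ is the outer horizon precisely when $d\Gamma/dr\geq0$ there. Since
\be
r^3\frac{d\Gamma}{dr}=2\lambda,\qquad \lambda\equiv(N+1)(\eta-s)-1-s,
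\label{eq:lambda}
\ee
this condition reads
\be
s_+\leq N+(N+1)r_+^2/\ell^2 ,
\label{eq:subext}
\ee
with equality at extremality. From $\lambda(r_+)\geq0$ we get $(N+1)\eta>(N+2)s$ at the horizon. This persists outward because $s$ decays faster than $\eta$. As $(N+2)/(N+1)>(n+1)/n$, every black hole in the family satisfies
\be
n\eta>(n+1)s\qquad\text{for } r\geq r_+ .
\label{eq:etas}
\ee

At fixed $\cA$, the right-hand side of the last relation in~\eqref{eq:param} increases strictly from $0$ to $\infty$ with $s_+$. So each pair $(\cA,\cJ_0)$ determines a unique $(r_+,s_+)$. At fixed $\cJ_0\neq0$, $s_+$ decreases from $\infty$ to $0$ as $r_+$ grows, while $\cA$ is injective and tends to infinity, and therefore increases. Thus~\eqref{eq:subext} is equivalent to $\cA\geq\cA_{\rm ext}(\cJ_0)$, the area of the extremal black hole. In this range Eqs.~\eqref{eq:charges} and~\eqref{eq:param} define the function $\cM_{\rm MP}(\cA,\cJ_0)$. By the first law~\cite{GPP}, $\partial\cM_{\rm MP}/\partial\cA$ is one quarter of the temperature. It follows that $\cM_{\rm MP}$ increases with $\cA$, starting from the extremal mass $\cM_{\rm ext}(\cJ_0)$. We put $\cA_{\rm ext}(0)=\cM_{\rm ext}(0)=0$.

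\section{Gravitational fields with $U(N+1)$ symmetry}
\label{sec:fields}

A general invariant metric with $S^n$ orbits takes the form
\be
ds^2=g_{AB}\,dy^Ady^B+R^2\widehat g+H^2(d\psi+A+B)^2 ,
\label{eq:general}
\ee
where $g_{AB}$, $R$, $H$ and the one-form $B$ live on the two-dimensional orbit space. Indices $A,B,C$ refer to directions orthogonal to the orbits. Let $(e_0,e_1)$ be an orthonormal frame for these directions, pointing to the future and outward. We separate the size of the spheres from their shape, as in Ref.~\cite{BCS}, by defining
\be
v=e^x=\rho^n=HR^{2N},\qquad \varphi=\ln\frac\rho H,\qquad Z=\nabla_Ax\nabla^Ax,\qquad q=-vH^2\,dB(e_0,e_1).
\ee
We also set $\gamma=n/(2N)$ and
\be
U(x,\varphi,q)={\cal R}+\frac{n(n+1)}{\ell^2}-\frac{q^2}{2H^2v^2},\qquad
{\cal R}=\frac{4N(N+1)}{R^2}-\frac{2NH^2}{R^4}.
\ee
Here ${\cal R}$ is the scalar curvature of an orbit. Subscripts $x,\varphi,q$ on $U$ and similar functions denote partial derivatives.

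Appendix~\ref{app:reduction} shows that the Einstein equations reduce to
\begin{gather}
\nabla_A\nabla_Bx=-\frac1n\partial_Ax\,\partial_Bx-\gamma\,\partial_A\varphi\,\partial_B\varphi+\frac{g_{AB}}2\left[U-\frac{n-1}nZ+\gamma(\nabla\varphi)^2\right]-8\pi\left(T_{AB}-g_{AB}T^C{}_C\right),\label{eq:hess}\\
e_1(q)=-16\pi v\,T(e_0,\partial_\psi),\qquad e_0(q)=-16\pi v\,T(e_1,\partial_\psi),\label{eq:q}\\
\frac{2\gamma}v\nabla^A(v\nabla_A\varphi)+U_\varphi=16\pi(p_\psi-p_\perp),\label{eq:wave}
\end{gather}
where $p_\psi$ and $p_\perp$ are the pressures along the fiber and along $CP^N$. Contracting~\eqref{eq:hess} with $\nabla^Bx$, and separately taking its trace, gives
\begin{gather}
\partial_AZ=\left[U-\frac{n+1}nZ+\gamma(\nabla\varphi)^2\right]\partial_Ax-2\gamma(\nabla x\cdot\nabla\varphi)\,\partial_A\varphi-16\pi\left(T_{AB}-g_{AB}T^C{}_C\right)\nabla^Bx,\label{eq:dZ}\\
\frac1v\nabla^A(v\nabla_Ax)=U+8\pi T^C{}_C .\label{eq:trace}
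\end{gather}
Where $Z\neq0$ these two are equivalent to~\eqref{eq:hess}.

Consider an invariant spacelike slice with normal $e_0$. Its orbits have null expansions $\theta_\pm=e_1(x)\pm e_0(x)$, and $Z=\theta_+\theta_-$. Where $\theta_\pm>0$ we use $x$ as the coordinate along the slice and denote $d/dx$ by a prime. The $e_1$ component of~\eqref{eq:dZ} is then
\be
Z'+\left(\frac{n+1}n+\gamma\varphi'^2\right)Z=U-\gamma\Pi^2-16\pi\varrho ,
\label{eq:constraint}
\ee
where
\be
\Pi=K(\varphi),\qquad \varrho=T(e_0,K),\qquad K=e_0-\frac{e_0(x)}{e_1(x)}\,e_1 .
\ee
The vector $K$ is future timelike, so the dominant energy condition implies $\varrho\geq0$.

\subsection{Conserved quantities and geodesics}

The Komar angular momentum enclosed by an orbit is $\cJ(x)=\omega_nq/16\pi$. By~\eqref{eq:q} it is constant along a slice wherever $T(e_0,\partial_\psi)=0$. The total mass is the limit of the Hawking mass,
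\be
\cM=\frac{n\,\omega_n}{16\pi}\lim_{x\to\infty}\rho^{n+1}\left(\frac1{\ell^2}+\frac1{\rho^2}-\frac Z{n^2}\right).
\label{eq:Mdef}
\ee
We say that a slice \emph{reaches infinity} if along it $x\to\infty$, $\varphi\to0$, $\int^\infty\varphi'^2dx<\infty$, and the limit~\eqref{eq:Mdef} is finite. The standard asymptotically flat or AdS falloff conditions (see~\cite{KK}) ensure this, and $\cM$ is then the usual total energy. An \emph{exterior slice} is a slice that reaches infinity, has $Z=0$ on its inner boundary, and has $\theta_\pm>0$ elsewhere. Its boundary is thus the outermost apparent horizon.

For the black hole~\eqref{eq:MP} we have $e^x=hr^{2N}$ and $q=q_0\equiv2(n+1)Ma$. In terms of $k_0=(N+1)s/(1+s)$, which is smaller than $n$,
\be
\frac{dx}{d\ln r}=n-k_0,\qquad Z_0=\Gamma(n-k_0)^2,\qquad \varphi_0'=\frac{k_0}{\gamma(n-k_0)},\qquad w_0\equiv\frac{fv}{\sqrt{Z_0}}=\frac{r^{n+1}}{n-k_0}.
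\label{eq:bg}
\ee
Inserting $Z_0$ in~\eqref{eq:Mdef} returns the mass~\eqref{eq:charges}. On this background Eqs.~\eqref{eq:trace} and~\eqref{eq:constraint} and the definition of $q$ give
\be
(w_0Z_0)'=w_0U,\qquad \frac{w_0'}{w_0}=\frac{n+1}n+\gamma\varphi_0'^2,\qquad \Omega'=w_0U_q .
\label{eq:bg2}
\ee

As in Ref.~\cite{RSD}, the particles of the shell sit at fixed points of $CP^N$. This is consistent because the $(t,r,\psi)$ subspaces are fixed point sets of isometries, and so are totally geodesic. A particle with energy $E$ and angular momentum $L$ follows a trajectory $x=X(t)$ with
\be
\dot t=\frac\cE{f^2},\qquad \frac{\dot X^2}{Z_0}=\frac{\cE^2}{f^2}-\epsilon-\frac{L^2}{h^2},\qquad \cE\equiv E-\Omega L .
\label{eq:geo}
\ee
The dot is the derivative with respect to an affine parameter, and $\epsilon=1$ or $0$ for massive or massless particles. Along the trajectory, $\cE>0$ outside the horizon.

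\subsection{The stress-energy tensor}

The volume density of the background in the coordinates $(t,x)$ is $w_0$. Smearing geodesics $z^\mu$ uniformly over the orbits therefore gives the conserved tensor
\be
16\pi T^{\mu\nu}=\mu_0\,\frac{\dot z^\mu\dot z^\nu}{w_0\,\dot t}\,\delta(x-X(t)),\qquad \mu_0=\frac{16\pi m_0}{\omega_n}.
\label{eq:source}
\ee
Here $m_0$ is the total rest mass of the shell, or a normalization constant if $\epsilon=0$. In five dimensions it is $8\pi^2$ times the parameter of the same name in Ref.~\cite{RSD}. This source is used in Sec.~\ref{sec:linear}. In Sec.~\ref{sec:nonlinear} the invariant stress-energy tensor is arbitrary.

\section{Integrating the nonlinear constraint}
\label{sec:nonlinear}

We compare an exterior slice with a reference black hole~\eqref{eq:MP}, matching spheres of equal area. From now on $r,h,s,\eta,\Gamma,k_0,\varphi_0$ are the functions of $x$ that belong to the reference black hole. The departure of the actual shape from the reference shape is measured by
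\be
u=\frac hH=e^{\varphi-\varphi_0},\qquad y=\frac{r^2}{R^2}=u^{-1/N}.
\ee

\subsection{The nonrotating case}

For $a=0$ we have $r=\rho$. Subtracting~\eqref{eq:constraint} from its background version gives
\be
\rho^{-n-1}\left[\rho^{n+1}(Z_0-Z)\right]'=16\pi\varrho+\frac{q^2}{2H^2v^2}+\gamma\Pi^2+\gamma Z\varphi'^2+\frac{2N}{\rho^2}\left[y^{n+1}-(n+1)y+n\right].
\ee
Under the dominant energy condition each term is nonnegative. This is the monotonicity of the Hawking mass~\cite{DH}, and it leads to the bound of Ref.~\cite{KK}.

This argument cannot be sharp with rotation. The term in $q^2$ can be lowered by squashing the spheres, and on the rotating black hole itself neither the gradient term nor the curvature term vanishes. The three must be balanced against each other, which calls for a comparison function that depends on $\varphi$ as well as $x$.

\subsection{The rotating case}

The function we use is
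\be
W(x,\varphi)=\Gamma\,(n-k)^2,\qquad k=k_0u=\frac{(n+1)Ma^2}{Hv}.
\label{eq:W}
\ee
It equals $Z_0$ when $u=1$, and it vanishes at the reference horizon for every $u$. Along any slice $k'=k\,[\varphi'-(n+1)/n]$. Completing the square in $\varphi'$ then yields
\be
W'+\left(\frac{n+1}n+\gamma\varphi'^2\right)W=\Gamma'(n-k)^2+\Gamma\left[n(n+1)-2k^2\right]+\gamma\Gamma\left[(n-k)\varphi'-\frac k\gamma\right]^2 .
\label{eq:square}
\ee
Appendix~\ref{app:identity} establishes that, for all $u>0$,
\be
\Gamma'(n-k)^2+\Gamma\left[n(n+1)-2k^2\right]=U(x,\varphi,q_0)+P ,
\label{eq:key}
\ee
where
\begin{gather}
r^2P=C\,(u-1)^2+2N\left[y^{n+1}-(n+1)y+n\right]+2s\left[(n+1)u+Ny^{n+1}-(n+N+1)\right],\label{eq:P}\\
C=\frac{2(N+1)^2\,s\,[\,n\eta-(n+1)s\,]}{n+Ns}.\label{eq:C}
\end{gather}
By~\eqref{eq:etas}, $C\geq0$ for $r\geq r_+$. Both square brackets in~\eqref{eq:P} are nonnegative by the inequality of arithmetic and geometric means; for the second one, note that $u^{n+1}(y^{n+1})^N=1$. The first bracket vanishes only at $y=1$. Hence \emph{$P\geq0$ on and outside the horizon, with equality only at $u=1$}. This includes the extremal case.

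Now take an exterior slice and a reference black hole with the same horizon area. Define
\be
\Delta=W-Z,\qquad w=\frac{\rho^{n+1}}n\exp\left(-\gamma\int_x^\infty\varphi'^2dx\right).
\ee
Subtracting~\eqref{eq:constraint} from~\eqref{eq:square} and using~\eqref{eq:key}, we find
\be
(w\Delta)'=w\,{\cal D},\qquad
{\cal D}=16\pi\varrho+\frac{q^2-q_0^2}{2H^2v^2}+\gamma\Pi^2+\gamma\Gamma\left[(n-k)\varphi'-\frac k\gamma\right]^2+P .
\label{eq:D}
\ee
At the inner boundary $x=x_+$ both $W$ and $Z$ vanish. Since $0<w\leq\rho^{n+1}/n$ for $x>x_+$, we have $w\Delta\to0$ there, even if $\varphi'$ diverges. At infinity $k_0=O(\rho^{-n-1})$ and $u\to1$, so $W-Z_0=o(\rho^{-n-1})$. By~\eqref{eq:Mdef}, $w\Delta$ then tends to $16\pi(\cM-\cM_0)/\omega_n$. Integration gives the exact mass formula
\be
\cM=\cM_{\rm MP}(\cA,\cJ_0)+\frac{\omega_n}{16\pi}\int_{x_+}^\infty w\left\{16\pi\varrho+\frac{q^2-q_0^2}{2H^2v^2}+\gamma\Pi^2+\gamma\Gamma\left[(n-k)\varphi'-\frac k\gamma\right]^2+P\right\}dx .
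\label{eq:mass}
\ee
It holds for any $\cJ_0$ such that $\cA\geq\cA_{\rm ext}(\cJ_0)$. The first two terms account for the energy and angular momentum of the matter. The last three are the energy of the gravitational waves.

\subsection{The mass bound}

Assume the dominant energy condition, and let $\cJ_0$ be any number with $|\cJ(x)|\geq|\cJ_0|$ on the whole exterior slice.

We first show that the reference black hole exists. Suppose that $\cA<\cA_{\rm ext}(\cJ_0)$, so that $q_0\neq0$. Multiply the boundary values of $H$ and $R$ by the factor $c>1$ that brings the area to $\cA_{\rm ext}(\cJ_0)$. At an extremal horizon $\Gamma=\Gamma'=0$, so~\eqref{eq:key} gives $U=-P\leq0$ for the rescaled sphere. Regarding $U$ as a function of $(H,R,q)$, we obtain
\be
U(H,R,q)\leq U(H,R,q_0)<c^2\,U(cH,cR,q_0)\leq0 .
\ee
Equation~\eqref{eq:constraint} then forces $Z'<0$ just outside the boundary. This is impossible, because $Z$ vanishes on the boundary and is positive outside. Thus $\cA\geq\cA_{\rm ext}(\cJ_0)$ and Eq.~\eqref{eq:mass} applies. Every term in its integrand is nonnegative.

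Next suppose that the integral vanishes. Then $P=0$ gives $H=h$ and $R=r$. We also get $q=q_0$, after choosing the sign of $a$, and $\Delta=0$ gives $Z=Z_0$. The condition $\varrho=0$ and the dominant energy condition imply $T(e_0,\cdot)=0$, while $\Pi=0$ implies $e_0(\varphi)=\varphi_0'\,e_0(x)$. Since $e_1(x)^2-e_0(x)^2=Z_0$, there is a spacelike curve in the $(t,r)$ plane of~\eqref{eq:MP} along which $e_1(x)$ and $e_0(x)$ take the same values as on our slice. The hypersurface above this curve has the same induced metric as our slice. The angular and mixed components of the extrinsic curvature agree, since they are fixed by $e_0(x)$, $e_0(\varphi)$ and $q$. The radial component $\kappa$ agrees too, because it is fixed by the $(e_0,e_1)$ component of~\eqref{eq:hess}, whose left-hand side is $e_1(e_0(x))-\kappa\,e_1(x)$. Conversely, the integrand vanishes on any exterior slice of the reference black hole.

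\medskip\noindent\textbf{Result 1.} \emph{Let an exterior slice with horizon area $\cA$ obey the dominant energy condition and $|\cJ(x)|\geq|\cJ_0|$. Then $\cA\geq\cA_{\rm ext}(\cJ_0)$ and}
\be
\cM\;\geq\;\cM_{\rm MP}(\cA,\cJ_0)\;\geq\;\cM_{\rm ext}(\cJ_0).
\label{eq:penrose}
\ee
\emph{The first inequality in~\eqref{eq:penrose} is saturated if and only if the data outside the horizon are those of a slice of the MP(-AdS) black hole with area $\cA$ and angular momentum $\pm\cJ_0$.}
\medskip

If the exterior is vacuum, or its matter carries no angular momentum, one may take $\cJ_0$ to be the total angular momentum. If it contains prograde shells, one may take the angular momentum of the horizon. For $1/\ell=0$ the bound reads
\be
\cM\geq\frac{n\,\omega_n}{16\pi}\left(\frac\cA{\omega_n}\right)^{2N/n}\left[1+\left(\frac{16\pi\cJ_0}{(n+1)\cA}\right)^2\right]^{(N+1)/n}.
\ee
In five dimensions this is $\cM^3\geq\frac{27\pi}8\left(\frac\cA{16\pi}+\frac{\pi\cJ_0^2}\cA\right)^2$, the inequality conjectured in Ref.~\cite{AK} with both spins equal to $\cJ_0/2$. Without a cosmological constant, versions of the weaker bounds $\cA\geq\cA_{\rm ext}$ and $\cM\geq\cM_{\rm ext}$ were already known in five dimensions with only biaxial symmetry~\cite{Hollands,AKK}.

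Thin shells, timelike or null, are covered as well. Across such a shell $x$ and $\varphi$ are continuous and $q$ is bounded. The singular part of $T_{AB}$ is a nonnegative multiple of $\tau_A\tau_B$, with $\tau$ tangent to the worldline. Hence the singular part of $T_{AB}-g_{AB}T^C{}_C$ is a nonnegative multiple of $\nu_A\nu_B$, where the conormal $\nu$ satisfies $\nu(e_1)\geq|\nu(e_0)|$. By~\eqref{eq:hess}, the inner value of $dx$ exceeds the outer one by a nonnegative multiple of $\nu$. So neither $\theta_+$ nor $\theta_-$ decreases when the shell is crossed inward. On an exterior slice $\Delta$ therefore cannot jump down when the shell is crossed outward, and the shell adds a nonnegative term to~\eqref{eq:mass}.

\subsection{Absorbed shells}

We can now carry out Wald's test exactly. Let $\Sigma_0$ be an exterior slice whose boundary has $\theta_+=0$ and area $\cA_0$. Let ${\cal H}$ be the outgoing null hypersurface leaving this boundary. For an initially stationary black hole, extremal or not, ${\cal H}$ is the continuation of its original horizon. Let $\Sigma_1$ be a later slice that starts on ${\cal H}$ and reaches infinity. We assume that the region in between is regular, in the sense that every outgoing radial light ray through $\Sigma_1$ can be traced back to $\Sigma_0$. We say that the shell has been \emph{absorbed} if $T(e_0,\partial_\psi)=0$ on $\Sigma_1$. This holds, in particular, once all the matter has crossed ${\cal H}$.

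Along a radial light ray with affine parameter $\sigma$, Eq.~\eqref{eq:hess} and the energy condition give $d^2x/d\sigma^2\leq0$. Thus $\theta_+\leq0$ on ${\cal H}$, whereas $\theta_\pm>0$ far out on $\Sigma_1$. Moving inward along $\Sigma_1$ we therefore meet a first sphere $S$ at which $Z\to0$. A thin shell cannot make us skip it, since the expansions do not decrease when the shell is crossed inward. The part of $\Sigma_1$ outside $S$ is an exterior slice with constant $\cJ(x)=\cJ$, so Result 1 applies to it.

Moreover, $\theta_+\geq0$ on $S$. By concavity, $x$ is nondecreasing along the outgoing rays that lead from $\Sigma_0$ to $S$. The area of $S$ is thus at least $\cA_0$. Recalling that $\cM_{\rm MP}$ increases with the area, we reach the following conclusion.

\medskip\noindent\textbf{Result 2.} \emph{If matter obeying the dominant energy condition is absorbed, the final charges satisfy}
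\be
\cM\;\geq\;\cM_{\rm MP}\big(\max\{\cA_0,\cA_{\rm ext}(\cJ)\},\,\cJ\big)\;\geq\;\cM_{\rm ext}(\cJ).
\label{eq:nospin}
\ee
\emph{The black hole cannot be overspun, whatever the mass, angular momentum, thickness or equation of state of the shell, and whatever radiation accompanies it.}

\section{Solving the linearized perturbation equations}
\label{sec:linear}

We return to the test shell~\eqref{eq:source}, with $E$ and $L$ arbitrary, and take the background as the reference black hole. Outside the horizon we choose the gauge
\be
g_{AB}\,dy^Ady^B=-\alpha^2dt^2+\frac{dx^2}Z,\qquad B=B_t\,dt .
\label{eq:gauge}
\ee
The unknowns are $\delta q$, $\delta Z$, $\delta\alpha$, $\delta B_t$ and $\chi=\varphi-\varphi_0(x)$. The last of these is gauge invariant. Below, $\Theta$ and $\delta$ stand for the step and delta functions of $x-X(t)$.

The two equations~\eqref{eq:q} become $\partial_x\delta q=\mu_0L\,\delta$ and $\partial_t\delta q=-\mu_0L\,(dX/dt)\,\delta$. Both are solved by
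\be
\delta q=\mu_0L\,\Theta .
\label{eq:dq}
\ee
The last three terms of ${\cal D}$ are of second order. Hence Eq.~\eqref{eq:D} and the $t$ component of~\eqref{eq:dZ} reduce, with the help of~\eqref{eq:bg2} and $W_\varphi=-2\gamma Z_0\varphi_0'$, to
\be
\partial_x(w_0\Delta)=\mu_0\left(\cE\,\delta-\Omega'L\,\Theta\right),\qquad \partial_t(w_0\Delta)=-\mu_0\,\cE\,\frac{dX}{dt}\,\delta .
\ee
These are compatible for every $L$, and their solution is
\be
w_0\Delta=\mu_0\,\cE(x)\,\Theta,\qquad \delta Z=-2\gamma Z_0\varphi_0'\,\chi-\Delta .
\label{eq:dZsol}
\ee
We have dropped two integration constants, which only shift the parameters of the original black hole.

Equation~\eqref{eq:wave} then decouples. Appendix~\ref{app:master} brings it to the form
\be
-\frac{w_0}{f^2}\,\partial_t^2\chi+(\partial_x+b)\big[w_0Z_0(\partial_x-b)\chi\big]-w_0{\cal P}\chi
=\mu_0\left[(\beta\cE)'\,\Theta+\frac{f^2}{2\cE}\left(\epsilon\varphi_0'+\frac{\beta L^2}{h^2}\right)\delta\right],
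\label{eq:master}
\ee
where
\be
\beta=\frac{2N}{n-k_0},\qquad b=\frac{\beta k_0}{n-k_0},\qquad
{\cal P}=\frac{P_{\varphi\varphi}}{2\gamma}\bigg|_{u=1}=\frac1{\gamma r^2}\left\{C+\frac{n+1}N\big[n+(n+N+1)s\big]\right\}>0 .
\ee
For $N=1$ the coefficient $(\beta\cE)'$ is proportional to $aM(2aE-3L)$, the combination that appears in the decoupled equation of Ref.~\cite{RSD}.

The spatial operator in~\eqref{eq:master} has the positive quadratic form
\be
Q[\chi]=\int w_0\left[Z_0(\chi'-b\chi)^2+{\cal P}\chi^2\right]dx .
\label{eq:form}
\ee
This is an $S$-deformation in the sense of Ref.~\cite{IK}. It excludes exponentially growing normalizable modes of this sector in all odd dimensions, as was known for $D=5$~\cite{MS,Murata}. Appendix~\ref{app:master} shows that~\eqref{eq:master} has a unique finite energy solution for any finite energy initial data, for as long as the shell remains in $r_+<r<\infty$. The solution tends to zero at infinity. A null shell may also be sent in from the AdS boundary with vanishing initial data.

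Given $\chi$, two radial integrations complete the metric. The lapse follows from linearizing~\eqref{eq:trace}, and $B_t$ from linearizing the definition of $q$:
\be
Z\,\partial_x\ln\big(v\alpha\sqrt Z\big)=U+8\pi T^C{}_C,\qquad \partial_xB_t=\frac{q\,\alpha}{vH^2\sqrt Z}.
\label{eq:quad}
\ee
The linearized integrands are $O(r^{1-n})$, so we may require $\delta\alpha/f$ and $\delta B_t$ to vanish at infinity. All of Eqs.~\eqref{eq:hess}--\eqref{eq:wave} are now satisfied at linear order. The one remaining Einstein equation follows from the Bianchi identity, because the source is conserved (see Appendix~\ref{app:reduction}).

Finally, at infinity $w_0Z_0\varphi_0'$ is bounded while $\chi$ and $\Omega$ tend to zero. Equation~\eqref{eq:dZsol} gives $-w_0\,\delta Z\to\mu_0E$, and the charges follow from~\eqref{eq:Mdef} and~\eqref{eq:dq}.

\medskip\noindent\textbf{Result 3.} \emph{In every odd dimension $D\geq5$, the linearized Einstein equations sourced by a massive or massless dust shell have a solution for every angular momentum $L$. The charges of the spacetime change by}
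\be
\delta\cM=m_0E,\qquad \delta\cJ=m_0L .
\ee

For $N=1$ and $\epsilon=L=0$ these are the values found in Ref.~\cite{RSD}. The opposite conclusion reached there for $L\neq0$ can be traced to the ansatz that the whole metric perturbation is proportional to $\Theta$. By~\eqref{eq:geo}, a null particle with $L\neq0$ moves along a \emph{timelike} curve of the $(t,x)$ plane, so the waves it emits can overtake the shell. Demanding $\chi=0$ in the interior fixes both $\chi$ and $\chi'$ on the outer side of this curve. Together with the boundary condition at infinity, this overdetermines the problem. The difficulty disappears once the shell is allowed to radiate inward.

\section{Discussion}
\label{sec:disc}

We have studied $U(N+1)$-invariant collapse onto rotating black holes in all odd dimensions. At the linear level, dust can carry any angular momentum into the black hole, with no need for additional stresses. At the nonlinear level, Eq.~\eqref{eq:mass} replaces the first order computation of the charges. It implies the sharp Penrose inequality with angular momentum and rules out overspinning by absorbed matter. The stationary geometries joined in Refs.~\cite{DRS,Rocha,RS17} form a special, nonradiating class among the spacetimes to which these statements apply.

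Equation~\eqref{eq:mass} also contains quantitative information. Under the hypotheses of Result 1, the excess $\cM-\cM_{\rm MP}$ bounds the weighted integrals of $\Pi^2$ and $P$ on the slice, with no smallness assumption. This could serve as the starting point for a nonlinear stability analysis within the symmetry class, in the way the Hawking mass does without rotation~\cite{DH}.

These results do not amount to a proof of cosmic censorship. Result 2 assumes a regular evolution up to a slice on which the shell has been absorbed, and we have not addressed global existence for the nonlinear equations. The symmetry is also essential, since it excludes the superradiant modes that destabilize rapidly rotating AdS black holes~\cite{KLR,Murata}.

One question left open concerns a prograde shell that is still outside the horizon. In that case Result 1 involves the angular momentum of the horizon, and not the total one. It would be interesting to know whether the total angular momentum can be used when the reference black hole satisfies $|\Omega(r_+)|\,\ell\leq1$.

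\appendix

\section{Reduction of the Einstein equations}
\label{app:reduction}

The isotropy group $U(N)$ acts trivially on $e_0$, $e_1$ and $\partial_\psi$, and irreducibly on the tangent space of $CP^N$. An invariant symmetric tensor therefore has only $AB$, $A\psi$ and $\psi\psi$ components, plus a multiple of $\widehat g$.

Let ${\cal K}$ be the Gauss curvature of $g_{AB}$ and put $j=q^2/(H^2v^2)$. The standard formulas for warped products and circle bundles, with ${\rm Ric}(\widehat g)=2(N+1)\widehat g$, give
\begin{align}
R_{AB}&={\cal K}g_{AB}-\frac{\nabla_A\nabla_BH}H-2N\frac{\nabla_A\nabla_BR}R+\frac j2\,g_{AB},\\
R_{A\psi}&=-\frac1{2v}\nabla^C\left[vH^2(dB)_{CA}\right],\label{eq:RApsi}\\
R_{\hat\psi\hat\psi}&=-\frac1v\nabla^A(v\nabla_A\ln H)+\frac{2NH^2}{R^4}-\frac j2,\\
R_{\perp\perp}&=-\frac1v\nabla^A(v\nabla_A\ln R)+\frac{2(N+1)}{R^2}-\frac{2H^2}{R^4}.
\end{align}
The last two lines refer to unit vectors along the fiber and the base.

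Equation~\eqref{eq:RApsi} gives~\eqref{eq:q}. Since $\ln H=x/n-\varphi$ and $\ln R=x/n+\varphi/(2N)$, we have $\ln(R/H)=\gamma\varphi$. The difference $R_{\hat\psi\hat\psi}-R_{\perp\perp}$ then gives~\eqref{eq:wave}. The $AB$ components of $G_{\mu\nu}-n(n+1)g_{\mu\nu}/(2\ell^2)=8\pi T_{\mu\nu}$ read
\be
-\nabla_A\nabla_Bx-\frac1n\partial_Ax\,\partial_Bx-\gamma\,\partial_A\varphi\,\partial_B\varphi+g_{AB}\left[\nabla^2x+\frac{n+1}{2n}Z+\frac\gamma2(\nabla\varphi)^2-\frac U2\right]=8\pi T_{AB}.
\ee
Eliminating $\nabla^2x$ by means of the trace gives~\eqref{eq:hess}.

Suppose that these equations hold and that $T_{\mu\nu}$ is conserved. The difference between the two sides of the full Einstein equations is then some function $F$ times the metric of the orbits. Its divergence is $-F\,\partial_Ax$, which must vanish by the Bianchi identity. Hence $F=0$ wherever $dx\neq0$. The same argument applies to the linearized equations with a distributional source.

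\section{Proof of the algebraic identity}
\label{app:identity}

Using $2M/r^{2N}=\eta+sr^2/\ell^2$ one finds
\be
\frac{q_0^2}{2H^2v^2}=\frac{2k^2}{\ell^2}+\frac{2(N+1)^2s\,\eta\,u^2}{r^2(1+s)^2},\qquad
r^2{\cal R}=2N(n+1)\,y-2N(1+s)\,y^{n+1}.
\label{eq:B1}
\ee
Take~\eqref{eq:key} as the definition of $P$. The explicit terms in $1/\ell^2$ cancel, leaving
\be
r^2(P+{\cal R})=r^2\Gamma'(n-k_0u)^2+n(n+1)(1+s-\eta)+2(N+1)(\eta-s)\,k_0u^2 .
\ee
By~\eqref{eq:lambda} and~\eqref{eq:bg}, $r^2\Gamma'=2\lambda/(n-k_0)$ and $(N+1)(\eta-s)=\lambda+1+s$. Therefore
\be
r^2(P+{\cal R})=2\lambda\left[\frac{(n-k_0u)^2}{n-k_0}-n+k_0u^2\right]+2n(N-s)+(n+1)s\,u^2 .
\ee
The square bracket equals $nk_0(u-1)^2/(n-k_0)$. We now write $u^2=(u-1)^2+2u-1$ in the last term and subtract $r^2{\cal R}$ as given in~\eqref{eq:B1}. The outcome is Eq.~\eqref{eq:P}, with
\be
C=\frac{2n\lambda k_0}{n-k_0}+(n+1)s=(n+1)s\,\frac{n\lambda+n+Ns}{n+Ns}.
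\ee
Since $n\lambda+n+Ns=(N+1)[n\eta-(n+1)s]$, this is Eq.~\eqref{eq:C}.

\section{The master equation and its distributional source}
\label{app:master}

In the gauge~\eqref{eq:gauge}, we use the first of Eqs.~\eqref{eq:quad} to eliminate $\partial_x\alpha$ from~\eqref{eq:wave}. This gives
\be
-\frac{\sqrt Z}\alpha\,\partial_t\left(\frac{\partial_t\varphi}{\alpha\sqrt Z}\right)+Z\varphi''+\left(U+8\pi T^C{}_C\right)\varphi'+\frac{U_\varphi}{2\gamma}=\frac{8\pi}\gamma(p_\psi-p_\perp).
\ee
We linearize using $\delta Z=W_\varphi\chi-\Delta$, $U_{\varphi q}=2U_q$, $\beta=\varphi_0'+1/\gamma$ and $p_\perp=0$:
\be
-\frac{\partial_t^2\chi}{f^2}+Z_0\chi''+U\chi'+\left[W_\varphi\varphi_0''+\varphi_0'U_\varphi+\frac{U_{\varphi\varphi}}{2\gamma}\right]\chi
=\beta'\Delta-\beta U_q\,\delta q-8\pi\varphi_0'\,T^C{}_C+\frac{8\pi}\gamma p_\psi .
\label{eq:lin}
\ee
The source~\eqref{eq:source} has
\be
16\pi w_0T^C{}_C=-\mu_0\frac{f^2}\cE\left(\epsilon+\frac{L^2}{h^2}\right)\delta,\qquad 16\pi w_0\,p_\psi=\mu_0\frac{f^2L^2}{\cE h^2}\,\delta .
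\ee
Together with~\eqref{eq:bg2}, \eqref{eq:dq} and~\eqref{eq:dZsol}, this shows that $w_0$ times the right-hand side of~\eqref{eq:lin} is the right-hand side of~\eqref{eq:master}.

To factorize the left-hand side, work near $u=1$ and put $\zeta=k/[\gamma(n-k)]$, so that $W_\varphi=-2\gamma W\zeta$. With $V=U(x,\varphi,q_0)+P$, the identity~\eqref{eq:key} reads
\be
W_x+\frac{n+1}nW-\gamma W\zeta^2=V .
\ee
Differentiating with respect to $\varphi$ and using the same identity once more gives
\be
W(\zeta_x+\zeta\zeta_\varphi)+\zeta V+\frac{V_\varphi}{2\gamma}=0 .
\ee
We differentiate again and set $u=1$, where $\zeta=\varphi_0'$, $\zeta_\varphi=b$ and $P=P_\varphi=0$. The result is
\be
W_\varphi\varphi_0''+\varphi_0'U_\varphi+\frac{U_{\varphi\varphi}}{2\gamma}=-Z_0(b'+b^2)-bU-{\cal P}.
\ee
Since $(w_0Z_0)'=w_0U$, this turns~\eqref{eq:lin} into~\eqref{eq:master}.

It remains to solve this equation. Let $\mathfrak H=L^2\big((x_+,\infty),\,w_0f^{-2}dx\big)$, and let ${\cal L}\geq0$ be the Friedrichs operator of the form~\eqref{eq:form} on $\mathfrak H$. In AdS this choice selects the normalizable behavior at infinity. Finite energy means that $\chi$ lies in the form domain and $\partial_t\chi\in\mathfrak H$. By the spectral theorem, $\partial_t^2\chi+{\cal L}\chi={\cal F}$ has a unique finite energy solution for given finite energy data at $t_0$, provided ${\cal F}$ is locally integrable in $t$ with values in $\mathfrak H$. For vanishing data it is
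\be
\chi(t)=\int_{t_0}^t\frac{\sin\big[(t-t')\sqrt{\cal L}\,\big]}{\sqrt{\cal L}}\,{\cal F}(t')\,dt' .
\label{eq:duhamel}
\ee
The step term in~\eqref{eq:master} meets this requirement, because $(\beta\cE)'$ is bounded and $\int^\infty f^2w_0^{-1}dx<\infty$. If $\epsilon=L=0$ there is no other term.

Otherwise the trajectory is timelike in the $(t,x)$ plane, and by~\eqref{eq:geo}
\be
Z_0-\frac1{f^2}\left(\frac{dX}{dt}\right)^2=\frac{Z_0f^2}{\cE^2}\left(\epsilon+\frac{L^2}{h^2}\right)>0 .
\ee
Let $\vartheta$ be a smooth function of compact support that equals $1$ near the origin, and define
\be
\chi_{\rm s}=\xi(t)\,(x-X)\,\vartheta(x-X)\,\Theta,\qquad
\xi(t)=\frac{\mu_0\,\cE}{2w_0Z_0}\,\frac{\epsilon\varphi_0'+\beta L^2/h^2}{\epsilon+L^2/h^2}\bigg|_{x=X(t)}.
\ee
Acting on $\chi_{\rm s}$, the operator in~\eqref{eq:master} produces exactly the required delta term, plus a bounded function of compact support. So $\chi-\chi_{\rm s}$ obeys an equation with an admissible ${\cal F}$, and $\chi_{\rm s}$ itself has finite energy. This proves existence and uniqueness. At large $x$ the coefficients $w_0Z_0$ and $w_0{\cal P}$ are bounded away from zero and $b$ is bounded. Finite energy therefore implies $\chi,\chi'\in L^2(dx)$ there, and so $\chi\to0$.

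Finally, a null shell with $|L|<E\ell$ leaves the AdS boundary at a finite time $t_0$, with radius $r\sim(t-t_0)^{-1}$. As $t\to t_0$ we have $\xi=O(r^{-n-1})$, and each time derivative costs one power of $r$. Then $\|{\cal F}\|_{\mathfrak H}^2=O(r^{1-n})$ and the energy norm of $\chi_{\rm s}$ tends to zero. The integral~\eqref{eq:duhamel} may thus be started at $t_0$, which gives the purely retarded field of the shell.

\end{document}
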